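# A direct proof that broken geodesics determine a simple manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta, Liu and Saksala proved that the broken scattering relations determine a simple Riemannian metric up to a boundary-fixing isometry, in every dimension $n\ge2$. We give a one-page proof that defines the isometry directly along geodesics. The map is well defined because $|\alpha-\beta|=|\alpha+\beta|$ forces $\alpha\beta=0$. The proof needs neither a reduction to travel time data nor the Myers–Steenrod theorem. We also reprove their two theorems on travel time data.

## 1. Statements

Throughout, $M$ is a compact connected smooth manifold with boundary, of dimension $n\ge 2$. A Riemannian metric on $M$ is *simple* if $\partial M$ is strictly convex and each $\exp_p$ is a diffeomorphism from its maximal domain onto $M$.

A *chord* is a unit-speed geodesic $\gamma\colon[0,\ell]\to M$, with $\ell>0$ and both endpoints on $\partial M$. Its *reverse* is $\gamma^-(t)=\gamma(\ell-t)$. For two chords put
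$$
L(\gamma,\eta)=\{\,s+t:\ s,t>0,\ \gamma(s)=\eta(t)\,\}.
$$
This is the set of lengths of once-broken geodesics that enter along $\gamma$ and leave backwards along $\eta$. It records the sums $s+t$, but not $s$ and $t$ separately.

**Theorem A.** *Let $g_1,g_2$ be simple metrics on $M$. Let $\gamma\mapsto\gamma^*$ be a bijection from the $g_1$-chords onto the $g_2$-chords such that*
$$
\gamma^*(0)=\gamma(0)\quad\text{and}\quad L(\gamma^*,\eta^*)=L(\gamma,\eta)\qquad\text{for all }\gamma,\eta. \tag{H}
$$
*Then there is a smooth Riemannian isometry $\Psi\colon(M,g_1)\to(M,g_2)$ that fixes $\partial M$ pointwise and satisfies $\Psi\circ\gamma=\gamma^*$ for every $\gamma$.*

This contains the theorem of Ilmavirta, Liu and Saksala [ILS, Theorem 15]. They assume that $g_1$ and $g_2$ induce the same metric on $\partial M$. The chords of either metric are then labelled bijectively by the vectors $v\in T\partial M$ with $|v|<1$, the label of $\gamma_v$ being the tangential part of its initial velocity. Their broken scattering relations are defined by
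$$
v\,\mathcal B_T\,w\iff T\in L(\gamma_v,\gamma_w).
$$
These relations agree for the two metrics exactly when the bijection matching equal labels satisfies (H).

The other two main results of [ILS] concern the functions $r_x=d(x,\cdot)|_{\partial M}$. Define maps $\mathcal R\colon M\to C(\partial M)$ and $\mathcal D\colon M\to C(\partial M\times\partial M)$ by
$$
\mathcal R(x)=r_x,\qquad \mathcal D(x)(z,w)=\tfrac12\big(r_x(z)-r_x(w)\big).
$$
Write $d_H$ for the Hausdorff distance in the supremum norm and $d_{GH}$ for the Gromov–Hausdorff distance. A subscript $i$ refers to the metric $g_i$.

**Theorem B** ([ILS, Theorems 9 and 13]). *For simple metrics $g_1,g_2$ on $M$,*
$$
d_{GH}\big((M,d_1),(M,d_2)\big)\le\min\big\{d_H(\mathcal R_1(M),\mathcal R_2(M)),\ d_H(\mathcal D_1(M),\mathcal D_2(M))\big\}.
$$
*If the right side vanishes, the metrics are related by a smooth isometry that fixes $\partial M$ pointwise.*

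## 2. Previous work and what is new

**Known results.** Kurylev, Lassas and Uhlmann [KLU] proved that the broken scattering relations determine any compact Riemannian manifold with boundary of dimension $n\ge3$. De Hoop, Ilmavirta, Lassas and Saksala [HILS] treated reversible Finsler manifolds with a strictly convex foliation, also for $n\ge3$. Both proofs first reconstruct the travel time data $\mathcal R(M)$. For simple manifolds with $n\ge3$, Meyerson [M2] showed that it is enough to know which pairs of chords meet. For simple surfaces, one can reduce the problem to the deep boundary rigidity theorem of Pestov and Uhlmann [PU], as noted in [ILS].

Theorem B for travel time data has since been extended to classes of length spaces [IKLSS] and to irreversible Finsler metrics [HIKS].

**The previous proof.** The simplest earlier proof I know of for the broken scattering theorem in all dimensions is that of [ILS]. It has four stages.

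1. Using short, almost tangential geodesics, show that a chord is determined up to reversal by the set of chords it meets. Deduce the scattering relation (Lemmas 16, 18, 19).
2. Using uniqueness of intersection points, recover the individual times $s,t$ from a system of four linear equations (Lemma 21).
3. Parametrize $M$ by the normal exponential map and form the submanifolds of directions that focus at each point. Assemble $\mathcal R(M)$ from them (Proposition 14).
4. Embed $M$ isometrically in $C(\partial M)$ and apply a version of the Myers–Steenrod theorem for manifolds with boundary (Propositions 6 and 8).

**What is new.** The contribution of this note is the proof of Theorem A.

- Stage 1 is replaced by the fact that a shortest path has no corner.
- Stage 2 is replaced by measuring one distance along two chords. This works whether the chords are distinct, equal or opposite.
- Stage 3 disappears, because the isometry is simply $\gamma(t)\mapsto\gamma^*(t)$.
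- Stage 4 is replaced by the observation that this map is the identity in polar coordinates.

The statement also becomes slightly stronger. The boundary metrics are not assumed to agree, and the matching of directions need not be continuous.

For Theorem B, the inequality already has a proof of a few lines in [ILS], which I repeat. The only change is that the uniqueness assertion no longer uses the Myers–Steenrod theorem.

**Borrowed ideas.** Testing a chord against both orientations of another chord comes from [ILS, Lemma 21]. Recovering a manifold from the times at which its geodesics meet is the idea behind Meyerson's stitching data [M1]. Comparing two metrics through their exponential maps at a boundary point is a standard device in boundary rigidity. No result from the papers cited in this section is used below.

## 3. Simple metrics

We use the following textbook properties of a simple metric; see [PSU, Section 3.8].

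- **(S1)** Every unit-speed geodesic segment extends to a chord. A chord meets $\partial M$ only at its endpoints, and does so transversally.
- **(S2)** Any two distinct points are joined by a unique geodesic, and it is the unique shortest path between them. In particular, $d(\gamma(s),\gamma(t))=|s-t|$ along every chord.
- **(S3)** Fix $z\in\partial M$. Every $p\ne z$ lies on a unique chord starting at $z$. Let $e(p)$ be the other endpoint of that chord. Then $P(p)=(e(p),d(z,p))$ defines a diffeomorphism
$$
P\colon M\setminus\{z\}\to\{(w,t):\ w\in\partial M\setminus\{z\},\ 0<t\le d(z,w)\}.
$$

Here is how they follow from the definition. By strict convexity, shortest paths are geodesics, and nonconstant geodesics in $M$ are never tangent to $\partial M$. Injectivity of the exponential maps makes the geodesic between two points unique, hence shortest. Geodesics therefore have length at most $\operatorname{diam}M$ and reach the boundary in both directions. This gives (S1) and (S2).

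For (S3), write $\exp_z^{-1}$ in polar coordinates $(u,t)$, where $u$ is a strictly inward unit vector at $z$. Restricted to $\partial M\setminus\{z\}$, this diffeomorphism shows that the direction $u$ and the exit point are smooth functions of each other. So the exit point may replace $u$ as a coordinate.

## 4. Proof of Theorem A

**Lemma.** *Let $g_1,g_2$ be simple. Let $\Psi\colon M\to M$ be any map that fixes $\partial M$ pointwise and such that $\Psi\circ\gamma$ is a $g_2$-chord for every $g_1$-chord $\gamma$. Then $\Psi$ is a smooth isometry from $(M,g_1)$ onto $(M,g_2)$.*

*Proof.* The chords $\gamma$ and $\Psi\circ\gamma$ have the same endpoints and the same parameter interval, so $d_1=d_2$ on $\partial M\times\partial M$. For each $z\in\partial M$, the maps $P_1,P_2$ of (S3) therefore have the same range, and
$$
\Psi=P_2^{-1}\circ P_1\quad\text{on }M\setminus\{z\}.
$$
Since $\Psi(z)=z$, the map $\Psi$ is a bijection of $M$. Two different choices of $z$ show that it is a diffeomorphism.

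Every $g_1$-unit vector at an interior point is the velocity of a chord, so $d\Psi$ sends it to a $g_2$-unit vector. Thus $d\Psi$ preserves norms in the interior, and by continuity everywhere. ∎

Now assume (H).

**Step 1. The chords $\gamma$ and $\gamma^*$ have the same endpoints and length, and $(\gamma^-)^*=(\gamma^*)^-$.**

Let $\gamma$ be the $g_1$-chord from $z$ to $w$, where $z,w$ are any distinct boundary points. Its length is $\ell=d_1(z,w)$. Since $\gamma(\ell/2)=\gamma^-(\ell/2)$, we have $\ell\in L(\gamma,\gamma^-)$. By (H), there are $a,b>0$ with
$$
a+b=\ell,\qquad \gamma^*(a)=(\gamma^-)^*(b).
$$
Follow $\gamma^*$ from $z$ to this point, and then follow $(\gamma^-)^*$ backwards to its starting point $w$. This path $c$ has $g_2$-length $\ell$, so $d_2(z,w)\le d_1(z,w)$.

The hypotheses are symmetric in the two metrics, so equality holds. Hence $c$ is a shortest path, and by (S2) it is a $g_2$-chord. It begins along $\gamma^*$, and its reverse begins along $(\gamma^-)^*$. Therefore $\gamma^*=c$ and $(\gamma^-)^*=c^-$.

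**Step 2. If $\gamma(s)=\eta(t)$, then $\gamma^*(s)=\eta^*(t)$.**

If the common point lies on $\partial M$, it is an endpoint of both chords, and Step 1 gives the claim. Otherwise, with $\ell$ the length of $\gamma$,
$$
s+t\in L(\gamma,\eta),\qquad (\ell-s)+t\in L(\gamma^-,\eta).
$$
By (H), the same two sums occur for the starred chords. That is, there are real numbers $\alpha,\beta$ with
$$
\gamma^*(s+\alpha)=\eta^*(t-\alpha),\qquad (\gamma^-)^*(\ell-s-\beta)=\eta^*(t+\beta).
$$
By Step 1, these equations read
$$
\gamma^*(s+\alpha)=\eta^*(t-\alpha),\qquad \gamma^*(s+\beta)=\eta^*(t+\beta). \tag{1}
$$
Measure the distance between these two points first along $\gamma^*$ and then along $\eta^*$. By (S2),
$$
|\alpha-\beta|=|\alpha+\beta|.
$$
So $\alpha=0$ or $\beta=0$. In either case, one of the equations (1) is the claim.

**Step 3. The isometry.**

Every point lies on a chord. By Step 2, the formula $\Psi(\gamma(t))=\gamma^*(t)$ therefore defines a map $\Psi\colon M\to M$. It sends chords to chords. It fixes $\partial M$ because every boundary point is $\gamma(0)$ for some chord, and $\gamma^*(0)=\gamma(0)$. By the Lemma, $\Psi$ is a smooth isometry. ∎

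## 5. Proof of Theorem B

The first paragraph is the argument of [ILS]. Let $x\neq y$. By the triangle inequality, $|r_x-r_y|\le d(x,y)$. At the two ends of a chord through $x$ and $y$, the function $r_x-r_y$ takes the values $d(x,y)$ and $-d(x,y)$. Hence
$$
\|\mathcal R(x)-\mathcal R(y)\|_\infty=\|\mathcal D(x)-\mathcal D(y)\|_\infty=d(x,y).
$$
So $\mathcal R_i$ and $\mathcal D_i$ are isometric embeddings, and the inequality follows from the definition of $d_{GH}$.

Suppose the right side of the inequality vanishes. The data sets are compact, and $\mathcal R_i(M)$ determines $\mathcal D_i(M)$, so in either case $\mathcal D_1(M)=\mathcal D_2(M)$. Then $\Psi=\mathcal D_2^{-1}\circ\mathcal D_1$ is a distance-preserving bijection.

By (S1) and (S2), the chords are exactly the distance-preserving maps $[0,\ell]\to M$ that have no distance-preserving extension to a larger interval of $\mathbb R$. So $\Psi$ sends chords to chords, and hence boundary points to boundary points.

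Let $z\in\partial M$ and $w=\Psi(z)$. Evaluating $\mathcal D_1(z)=\mathcal D_2(w)$ at $(z,w)$ gives $-d_1(z,w)=d_2(w,z)$, so $w=z$. The Lemma now shows that $\Psi$ is a smooth isometry. ∎

## 6. Remarks

1. The proof of Theorem A applies (H) only to interior meeting points. It is therefore unchanged if breaks on $\partial M$ are excluded from the definition of $L$.

2. The proofs use (S1)–(S3) and the reversibility of geodesics, but never that the norm comes from an inner product. They apply verbatim to reversible Finsler metrics satisfying (S1)–(S3). This includes dimension two, which [HILS] does not cover.
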